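\documentclass[a4paper,openany]{book}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mthm}{Main Theorem}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\tc}{\operatorname{tc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rint}{\operatorname{relint}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\CAT}{\mathrm{CAT}}

\begin{document}
\title{\bf Curvature, Collapsibility and the Number of Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\chapter*{Introduction}

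Chapter 2 of Adiprasito's thesis \cite{A} takes convex and star-shaped complexes apart by sweeping them with height and distance functions. One reason to want such decompositions is enumerative: a complex that can be built by local steps has a short description. The central question here goes back to discrete quantum gravity and to Gromov.

\begin{problem*}[cf.\ Durhuus \& Jonsson \cite{DJ}, Gromov \cite{Gr}]
Let $M$ be a closed manifold, for instance $S^d$. Is the number of combinatorial types of triangulations of $M$ with $N$ facets at most exponential in $N$?
\end{problem*}

Exponential bounds are known for locally constructible spheres \cite{DJ,BZ}, for manifolds with discrete Morse functions that have few critical ridges \cite{Be}, and, by work of Adiprasito and Benedetti, for geometric triangulations of space forms of bounded geometry \cite{ABCheeger}. See \cite{DP} for recent reformulations in dimension~$3$.

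In the theorem of Adiprasito and Benedetti the simplices are straight and the ambient curvature is constant. We remove each of these restrictions. We do \emph{not} settle Gromov's problem: both of our bounds have geometric hypotheses. Neither restricts the degrees of the faces or the thinness of the simplices.

\medskip
\noindent{\bf Chapter~\ref{ch:toy}: A toy example: One derived subdivision suffices}
\smallskip

Goodrick conjectured that star-shaped complexes are collapsible \cite[Pr.\ 5.5]{Ki}. For complexes in $\R^d$, this is known after $d-2$ derived subdivisions \cite[Main Theorem 2]{A}, \cite{ABconv}. Complexes with a $\CAT(0)$ metric are known to be collapsible if their vertex stars are convex \cite{ABcat}. We do not decide the conjecture as posed, but we show that one subdivision is always enough.

\begin{mthm}\label{m:ne}
Let $C$ be a finite polytopal complex that is star-shaped in $\R^d$, or that is $\CAT(0)$ in its intrinsic metric. Then $\sd C$ is non-evasive, and in particular collapsible.
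\end{mthm}

\noindent{\bf Chapter~\ref{ch:fold}: Counting by local minima}
\smallskip

On a curved simplex, sublevel sets can be disconnected, and the collapsing argument fails. For counting, much less is needed. We show that a triangulation can be recovered from a tree of stars, with one star for each local minimum of a function on a face, and a few further identifications (Theorem~\ref{thm:fold}).

\medskip
\noindent{\bf Chapter~\ref{ch:app}: Exponential bounds from curvature}
\smallskip

The \emph{total curvature} $\tc(A)$ of a smooth submanifold $A\subset\R^m$ is the average number of critical points of $\langle\nu,\cdot\rangle$ on $A$, as $\nu$ ranges over the unit sphere \cite{CL}. For a smooth triangulation $C$ of a submanifold, set
\[
\tc(C):=\sum_{\sigma\ \text{facet}}\ \ \sum_{\emptyset\ne\tau\subseteq\sigma}\tc(\rint\tau).
\]
A straight $d$-simplex contributes $d+1$ to the outer sum, whatever its shape.

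\begin{mthm}\label{m:tc}
For every $d$ there is a constant $c_d$ with the following property. Let $K,b\ge1$, and consider all smooth triangulations $C$ of all closed connected $d$-manifolds $M$ in euclidean spaces with $\tc(C)\le K$ and $\tc(M)\le b$. These have at most $c_d^{K}K^{6b}$ combinatorial types.
\end{mthm}

So Gromov's problem has a positive answer, for every smooth manifold, among triangulations whose simplices have bounded total curvature on average. This includes the triangulations of $S^d$ by polynomial simplices of any fixed degree (Corollary~\ref{cor:deg}). Degree one is the case of geodesic triangulations.

The last theorem is intrinsic. It replaces constant curvature by a lower bound in the sense of Alexandrov.

\begin{mthm}\label{m:alex}
Fix $d$, $\kappa\in\R$ and $D,v>0$. Consider the closed normal $d$-pseudomanifolds that can be built from simplices of constant curvature $\kappa$ and diameter at most $D$ so that the resulting space has curvature at least $\kappa$, diameter at most $D$ and volume at least $v$. The number of their combinatorial types with $N$ facets is at most exponential in $N$.
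\end{mthm}

\chapter*{Basic set-up}

All complexes are finite. We follow \cite{A} for polytopal complexes, stars and links, and \cite{BH} for $\CAT(\kappa)$ spaces. Spherical polytopes lie in open hemispheres. The \emph{derived subdivision} $\sd C$ is the order complex of the poset of nonempty faces of $C$.

A simplicial complex is \emph{non-evasive} if it is a point, or if it has a vertex whose link and deletion are both non-evasive. Cones are non-evasive, and non-evasive complexes are collapsible, cf.\ \cite[Ch.~2]{A}.

The \emph{carrier} $\tau(p)$ of a point $p\in|C|$ is the face that has $p$ in its relative interior. The \emph{open star} $O(p)$ is the union of the relative interiors of the faces containing $p$. It is an open set, and $\tau(p)\subseteq\tau(y)$ for all $y\in O(p)$.

A \emph{closed $d$-pseudomanifold}, $d\ge1$, is a pure simplicial $d$-complex in which every ridge lies in exactly two facets. It is \emph{normal} if, for every face $\tau$ including the empty one, the facets containing $\tau$ are connected through ridges containing $\tau$. Such a complex is determined by its facets and the gluings of their ridges.

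A class of pure complexes is \emph{exponential}, with constant $s\ge1$, if for every $N$ it has at most $s^N$ combinatorial types with $N$ facets. The star of a face is the join of a simplex with its link. Hence, in fixed dimension, an exponential class of links gives an exponential class of stars.

\chapter{A toy example: One derived subdivision suffices}\label{ch:toy}

\section{Introduction}

Main Theorem~\ref{m:ne} is the case $\kappa=0$ of the following statement, which is designed to pass to links.

\begin{theorem}\label{thm:ne}
Let $\kappa\in\{0,1\}$, let $C$ be a polytopal complex with faces of curvature $\kappa$ in a space $Y$, and let $x\in|C|$. Put $B=Y$ if $\kappa=0$, and let $B$ be the open ball of radius $\pi/2$ around $x$ if $\kappa=1$. Assume that
\begin{enumerate}
\item[\rm(a)] $Y$ is a euclidean space or a round sphere, and $[x,y]\subset|C|$ for all $y\in|C|\cap B$, or
\item[\rm(b)] $Y=|C|$ is $\CAT(\kappa)$.
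\end{enumerate}
Then the poset $U$ of faces of $C$ that meet $B$ has a non-evasive order complex.
\end{theorem}

The deletion order we use is the derived order of \cite[Ch.~2]{A}, where it is applied to convex complexes. Grouping faces by their nearest points also appears in \cite{ABcat}. The difference here is that the induction runs over the faces that \emph{meet} a ball. It therefore never needs a new realization of a subdivided link.

\section{Proof of Theorem~\ref{thm:ne}}

We use induction on $\dim C$. If $\dim C=0$, then $U=\{x\}$.

At a point with carrier $\tau$, the space of directions of $Y$ is the spherical join of the unit tangent sphere $S$ of $\tau$ with a normal space $Y'$. In case (a), $Y'$ is a round sphere containing $\Lk(\tau,C)$. In case (b), $Y'=\Lk(\tau,C)$, and this space is $\CAT(1)$ \cite[II.5]{BH}. In particular, straight segments in faces are local geodesics. They have length less than $\pi$ if $\kappa=1$, so they are shortest paths \cite[II.1.4]{BH}. Thus faces are convex, and every $\sigma\in U$ has a unique point $m(\sigma)$ nearest to $x$.

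Sort $U$ into groups according to $m(\sigma)$. The group of a point $m$ has $\tau=\tau(m)$ as its least element. If $\rho\subset\sigma$ lie in different groups, then $\rho$ is strictly farther from $x$ than $\sigma$. We delete the groups in order of decreasing distance from $x$. Within a group, we delete the faces $\sigma\ne\tau$ by increasing dimension, and then $\tau$. We stop when only $\tau(x)$ is left. It suffices to show that each vertex of the order complex has a non-evasive link at the time it is deleted.

\smallskip
\noindent\emph{Case (1): $\sigma\neq\tau$.} The only remaining face below $\sigma$ is $\tau$, so the link is a cone with apex $\tau$.

\smallskip
\noindent\emph{Case (2): $\sigma=\tau$ and $m\ne x$.} No face below $\tau$ remains. The remaining faces above $\tau$ are those that contain a point closer to $x$ than $m$.

Let $c$ be the direction of $[m,x]$ at $m$. By the first variation formula and angle comparison, a face containing $m$ has a point closer to $x$ if and only if it contains a direction at $m$ that makes an acute angle with $c$. Applied to $\tau$, this shows that $c$ is at distance at least $\pi/2$ from all of $S$, so $c\in Y'$. The distance formula for a spherical join now identifies the remaining faces above $\tau$ with the faces of $\Lk(\tau,C)$ that meet the open ball $B'\subset Y'$ of radius $\pi/2$ around $c$.

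In case (b), the induction hypothesis applies at once. In case (a), let $\xi\in\Lk(\tau,C)\cap B'$, and let $[m,y]\subset|C|\cap B$ be a short segment in direction $\xi$. The triangle with vertices $x,m,y$ lies in $|C|$, so the arc from $c$ to $\xi$ lies in $\Lk(\tau,C)$. Hence (a) holds for the link, and the induction hypothesis applies again. \qed

\chapter{Counting by local minima}\label{ch:fold}

\section{Introduction}

In this chapter, $C$ is a closed normal $d$-pseudomanifold.

\begin{definition}[Sweeps and pits]
A \emph{sweep} of $C$ is a continuous function $f:W\to(-\infty,a_0)$, $a_0\le\infty$, on an open set $W\subseteq|C|$ such that $\{f\le a\}$ is compact for all $a<a_0$. A point $p\in W$ is a \emph{pit} if it is a local minimum of the restriction of $f$ to $\tau(p)$. In particular, all vertices in $W$ are pits.
\end{definition}

\begin{definition}[Weight and defect]
For $p\in W$ and a neighborhood $O'\subseteq O(p)\cap W$ of $p$, count the components of $O(p)\cap\{f<f(p)\}$ that meet $O'$. Let $\delta(p)$ be the minimum of this number over all $O'$. If it is finite, then all small $O'$ meet the same $\delta(p)$ components, the \emph{descents} at $p$.

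Let $P(f)$ consist of the pits and the points with $\delta(p)\ge2$. The sweep is \emph{tame} if $P(f)$ and all $\delta(p)$ are finite. Its \emph{weight} and its \emph{defect} are
\[
\sum_{p\in P(f)}\#\{\text{facets containing }p\}
\qquad\text{and}\qquad
\sum_{p\in P(f)}\max\{\delta(p)-1,0\}.
\]
An \emph{atlas} is a finite family of tame sweeps whose domains $W_i$ cover $|C|$. Its weight is the sum of the weights. Its defect is the sum of the defects, plus the total number of components of the sets $W_i\cap W_j$, $i<j$.
\end{definition}

\begin{theorem}\label{thm:fold}
Let $\mathcal S$ be an exponential class with constant $s$. Consider the closed normal $d$-pseudomanifolds in which the stars of all nonempty faces belong to $\mathcal S$, and which have an atlas of weight at most $w$ and defect at most $e$. The number of their combinatorial types is at most
\[
\big(16\,(d+1)!\,s\big)^{w}\,\big(2\,(d+1)!\,w^2\big)^{e}.
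\]
\end{theorem}

The idea of describing a triangulation by a tree and local identifications is due to Durhuus and Jonsson \cite{DJ}. The identifications we use are foldings in the sense of Stallings \cite{St}. They are forced, so they take no space in the description.

\section{Sheets, ties and sections}

Fix an atlas $(f_i)$, and let $P$ be the disjoint union of the sets $P(f_i)$. We think of every $p\in P$ as carrying its own copy of $\St(\tau(p),C)$.

\begin{definition}[Sheets and ties]
A \emph{sheet} over a facet $\sigma$ is a pair $(p,\sigma)$ with $p\in P\cap\sigma$. A \emph{tie} is a pair of sheets over the same facet. Given a set of ties, let $\sim$ be the smallest equivalence relation on sheets that contains the ties and obeys the \emph{folding rule}:
\begin{quote}
If $(p,\sigma)\sim(q,\sigma)$, and $\sigma\cap\sigma'$ is a ridge containing $p$ and $q$, then $(p,\sigma')\sim(q,\sigma')$.
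\end{quote}
We write $[p,\sigma]$ for the class of $(p,\sigma)$.
\end{definition}

The number of sheets is the weight of the atlas. Since $C$ is normal, we have for every face $\tau$ and all $p,q\in P\cap\tau$:
\begin{equation}\tag{$\ast$}\label{eq:fold}
[p,\sigma]=[q,\sigma]\ \text{for one facet }\sigma\supseteq\tau
\quad\Longrightarrow\quad
[p,\sigma]=[q,\sigma]\ \text{for all facets }\sigma\supseteq\tau .
\end{equation}

\begin{definition}[Sections]
A \emph{section} over a set $X\subseteq|C|$ assigns a class $c(y,\sigma)$ to every $y\in X$ and every facet $\sigma\ni y$, so that
\begin{enumerate}
\item[(i)] $c(\cdot,\sigma)$ is locally constant on $X\cap\sigma$, and
\item[(ii)] for every $y\in X$ there is a $q\in P\cap\tau(y)$ with $c(y,\sigma)=[q,\sigma]$ for all $\sigma\ni y$.
\end{enumerate}
\end{definition}

For example, if $p\in|C|$ and $q\in P\cap\tau(p)$, then $c_q(y,\sigma):=[q,\sigma]$ is a section over $O(p)$.

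\begin{lemma}\label{lem:rigid}
Two sections over a connected set $X$ that agree at one pair $(y,\sigma)$ are equal.
\end{lemma}

\begin{proof}
By (ii) and \eqref{eq:fold}, at any point $y$ the sections agree either for all facets containing $y$ or for none. Every point near $y$ lies in a facet containing $y$. So by (i), the set of points where they agree is open and closed in $X$.
\end{proof}

\begin{lemma}\label{lem:pit}
Let $f$ be a sweep, let $\tau$ be a face, and let $a\le a_0$. Then every component $Q$ of $\tau\cap\{f<a\}$ contains a pit.
\end{lemma}

\begin{proof}
For $y\in Q$, the set $Q\cap\{f\le f(y)\}$ is compact. So $f$ attains its minimum on $Q$, say at $z$. Since $Q$ is open in $\tau$ and $\tau(z)\subseteq\tau$, the point $z$ is a pit.
\end{proof}

We now choose the ties.

\smallskip
\noindent{\bf Descent ties.} For every $p\in P(f_i)$ and every descent at $p$, pick a point $y$ in the descent and a facet $\sigma\ni y$. Then $p\in\sigma$. Pick a pit $z$ of $f_i$ in the component of $y$ in $\sigma\cap\{f_i<f_i(p)\}$, and tie $(p,\sigma)$ to $(z,\sigma)$.

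\smallskip
\noindent{\bf Overlap ties.} For every component of every $W_i\cap W_j$, $i<j$, pick a point $y$ in it and a facet $\sigma\ni y$. Pick pits $z_i$ of $f_i$ and $z_j$ of $f_j$ in the components of $y$ in $\sigma\cap W_i$ and $\sigma\cap W_j$, respectively. Tie $(z_i,\sigma)$ to $(z_j,\sigma)$.

\smallskip
The next lemma is the heart of the argument. When two components of a sublevel set merge inside a facet, no new tie is needed, because they were already connected through the surrounding star.

\begin{lemma}\label{lem:sweep}
Let $f$ be one of the sweeps, and let $a\le a_0$. If $x,x'\in P(f)$ lie in the same component of $\sigma\cap\{f<a\}$ for a facet $\sigma$, then $[x,\sigma]=[x',\sigma]$.
\end{lemma}

\begin{proof}
Suppose first that the statement holds for some level $a$. For $y\in\sigma$ with $f(y)<a$, put $c(y,\sigma):=[z,\sigma]$, where $z$ is any point of $P(f)$ in the component of $y$ in $\sigma\cap\{f<a\}$. This is a section over $\{f<a\}$: property (i) is clear, and (ii) follows from Lemma~\ref{lem:pit}, applied to $\tau(y)$. We call it the \emph{canonical section}.

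Now assume that the lemma fails. For each of the finitely many offending triples $(x,x',\sigma)$, take the infimum of the levels at which it offends. Choose a triple for which this infimum $a$ is least. The components of $\sigma\cap\{f<a'\}$ are path connected for every $a'$, and $f$ attains its maximum on a path. It follows that $a<a_0$, and that the statement holds at level $a$. Let $c$ be the canonical section over $\{f<a\}$.

The components of $x$ in the sets $\sigma\cap\{f\le a+\varepsilon\}$, for small $\varepsilon>0$, are nested compact connected sets containing $x'$. Their intersection is connected, so $x$ and $x'$ lie in the same component of $\sigma\cap\{f\le a\}$. We reach a contradiction by extending $c$ to a section over $\{f\le a\}$ that satisfies $c(p,\cdot)=[p,\cdot]$ at the points $p$ of $P(f)$.

Let $f(p)=a$. We choose a point $q(p)\in P\cap\tau(p)$ as follows.
\begin{itemize}
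\item[$\circ$] If $p\in P(f)$, put $q(p):=p$. By the descent ties, $c_{q(p)}$ and $c$ agree at a point of every descent at $p$.
\item[$\circ$] If $p\notin P(f)$, then $p$ is not a pit. So there are points $y\in\rint\tau(p)$ arbitrarily close to $p$ with $f(y)<a$, and $\delta(p)=1$. Take such a $y$ in the unique descent, and let $q(p)\in\tau(y)=\tau(p)$ be given by (ii). Then $c_{q(p)}$ and $c$ agree at $y$.
\end{itemize}
In both cases, Lemma~\ref{lem:rigid} gives an open neighborhood $O'_p\subseteq O(p)$ of $p$ such that $c=c_{q(p)}$ on $O'_p\cap\{f<a\}$. We may assume that $O'_p$ contains no point of $P(f)$ other than $p$. Define $c(p,\rho):=[q(p),\rho]$ for all facets $\rho\ni p$. Then (ii) holds.

For (i), it remains to compare $p$ with a point $p'\in O'_p\setminus\{p\}$ of level $a$. As $p'$ is not a pit, there is a point $y\in\rint\tau(p')\cap O'_p\cap O'_{p'}$ with $f(y)<a$. Then $c(p',\rho)=c(y,\rho)=c(p,\rho)$ for all facets $\rho\ni p'$, as required.

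Hence $[x,\sigma]=c(x,\sigma)=c(x',\sigma)=[x',\sigma]$, contrary to the choice of the triple.
\end{proof}

\begin{cor}\label{cor:all}
Any two sheets over the same facet are equivalent, and every nonempty face of $C$ contains a point of $P$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:sweep}, there is a canonical section over each $W_i$. By the overlap ties and Lemma~\ref{lem:rigid}, these sections agree on the sets $W_i\cap W_j$. They combine to a section $c$ over $|C|$ with $c(p,\sigma)=[p,\sigma]$ for all sheets. Facets are connected, so the first claim follows from (i). The second follows from (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:fold}}

Let $H$ be the multigraph with vertex set $P$ and one edge for each tie. Equivalent sheets belong to points in the same component of $H$. By Corollary~\ref{cor:all}, all points of $P$ in a facet lie in one component, and adjacent facets share a point of $P$. So $H$ is connected.

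For every $p$ with $\delta(p)\ge1$, select one of its descent ties. Each selected tie leads to a strictly lower point of the same sweep, so the selected ties form a forest. At most $e$ ties are not selected. Hence $H$ has a spanning tree that omits at most $e$ edges.

We record the abstract stars of the points of $P$. For each tie, we record its two sheets and the bijection between their vertex sets. \emph{This record determines $C$.} Indeed, a ridge of the star of $p$ contains $p$ if and only if it lies in two facets of that star. A vertex bijection between two facets extends uniquely to their neighbors across corresponding ridges. So the folding rule can be carried out, bijections included, from the record alone. By Corollary~\ref{cor:all}, the resulting classes are the facets of $C$, and the gluing along every ridge is visible in some star. By normality, this determines $C$.

It remains to count records. Fix a representative, with numbered facets and vertices, for each type in $\mathcal S$. List the stars in breadth-first order along the spanning tree, numbering the sheets consecutively. List the children of each star in the order of the sheets to which they are tied. Then there are at most
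\begin{itemize}
\item[$\circ$] $2^w$ choices for the sequence $(n_1,n_2,\dots)$ of the facet numbers of the stars,
\item[$\circ$] $s^w$ choices for their types,
\item[$\circ$] $\prod n_i\le2^w$ choices for the sheets by which the stars are tied to their parents,
\item[$\circ$] $4^w$ choices for the other ends of these ties, which form a weakly increasing sequence,
\item[$\circ$] $((d+1)!)^w$ choices for the vertex bijections, and
\item[$\circ$] $(1+(d+1)!\,w^2)^e$ choices for the ties outside the tree.
\end{itemize}
The product is at most the stated bound. \qed

\chapter{Exponential bounds from curvature}\label{ch:app}

\section{Introduction}

To apply Theorem~\ref{thm:fold} we need control of the stars, and an atlas of linear weight and small defect. The stars are handled by induction on the dimension. For Main Theorem~\ref{m:tc}, the atlas is a single height function. It is found by averaging, as in Milnor's work on the curvature of knots \cite{Mi}. For Main Theorem~\ref{m:alex}, we use Perelman's concave functions.

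\section{Smooth triangulations}

A \emph{smooth triangulation} of a closed connected smooth $d$-manifold $M$ is a homeomorphism $|C|\to M$ that is smooth on every closed simplex, and whose differential at each point is injective on the tangent cone of $|C|$, cf.\ \cite[\S8]{Mu}. By invariance of domain, the differential is then bijective. Dividing by the tangent space of a nonempty face $\tau$, we see that $\Lk(\tau,C)$ is isomorphic to a geodesic triangulation of a round sphere. In particular, $C$ is a closed normal pseudomanifold.

If $f$ is a Morse function on $M$, then $\delta(p)\le1$ at regular points, and $\delta(p)\le2$ at critical points by the Morse lemma. Thus the defect of $f$ is at most its number of critical points. Moreover, every $p\in P(f)$ is a critical point of the restriction of $f$ to $\rint\tau(p)$.

We first recover a result of \cite{ABCheeger}.

\begin{prp}\label{prp:geo}
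The geodesic triangulations of $S^d$ form an exponential class.
\end{prp}

\begin{proof}
We use induction on $d$, the cases $d\le1$ being trivial. By the induction hypothesis, the stars form an exponential class. A generic height function has two critical points on $S^d$, and at most two on each open face. It is therefore an atlas of weight at most $2^{d+2}N$ and defect at most $2$. Apply Theorem~\ref{thm:fold}.
\end{proof}

\begin{proof}[\textbf{Proof of Main Theorem~\ref{m:tc}}]
By Proposition~\ref{prp:geo}, the stars of all smoothly triangulated closed $d$-manifolds lie in one exponential class, whose constant $s$ depends only on $d$. A critical point on $M$ is also critical on its open carrier. So $\tc(M)\le\tc(C)$, and we may assume $b\le K$.

For a unit vector $\nu$, let $e(\nu)$ be the number of critical points of $\langle\nu,\cdot\rangle$ on $M$. Let $w(\nu)$ be the number of its critical points on the open faces of $C$, each counted once for every facet that contains it. The averages of $e$ and $w$ are $\tc(M)$ and $\tc(C)$. By Markov's inequality and Sard's theorem, there is a $\nu$ whose height function is Morse on $M$ and satisfies $e(\nu)\le3b$ and $w(\nu)\le3K$.

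This function is an atlas of weight at most $3K$ and defect at most $3b$. By Theorem~\ref{thm:fold}, the number of types is at most
\[
\big(16\,(d+1)!\,s\big)^{3K}\big(18\,(d+1)!\,K^2\big)^{3b}\ \le\ c_d^{K}K^{6b}.\qedhere
\]
\end{proof}

Taking $K=kN$, we obtain the following.

\begin{cor}
Fix $d$ and $k$. There are only exponentially many types of smooth triangulations $C$ with $N$ facets of closed connected $d$-manifolds $M$ such that $\tc(C)\le kN$ and $\tc(M)\le kN/\log N$. For a fixed submanifold $M$, the second condition can be dropped.
\end{cor}

A smooth triangulation of $S^d$ has \emph{degree at most $k$} if each facet is parametrized by $Q/|Q|$, where $Q$ is a nowhere vanishing polynomial map of degree at most $k$ from the standard simplex to $\R^{d+1}$.

\begin{cor}\label{cor:deg}
The smooth triangulations of $S^d$ with $N$ facets and degree at most $k$ have at most $\exp(c'_d\,k^dN)$ combinatorial types, where $c'_d$ depends only on $d$.
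\end{cor}

\begin{proof}
On an open $j$-face, the critical points of the height function of $\nu$ solve the $j$ equations
\[
|Q|^2\langle\nu,\partial_iQ\rangle-\langle\nu,Q\rangle\langle Q,\partial_iQ\rangle=0,
\]
each of degree less than $3k$. For almost all $\nu$, the critical points are nondegenerate, and hence nonsingular solutions. By B\'ezout's theorem there are at most $(3k)^j$ of them. Thus $\tc(C)\le2^{d+1}(3k)^dN$, while $\tc(S^d)=2$.
\end{proof}

\section{Curvature bounded below}

Let $\mathcal A(d,\kappa,D,v)$ be the class of metric complexes in Main Theorem~\ref{m:alex}. We use the following standard facts \cite{BGP,AKP}.
\begin{itemize}
\item[$\circ$] A closed normal pseudomanifold built from simplices of curvature $\kappa$ has curvature at least $\kappa$ if and only if the total angle around each face of codimension $2$ is at most $2\pi$. Its vertex links, if of positive dimension, then have curvature at least $1$ and diameter at most $\pi$.
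\item[$\circ$] By volume comparison, $\vol|C|\le A\cdot\vol\Lk(p,C)$ for every vertex $p$ of a complex $C\in\mathcal A(d,\kappa,D,v)$, where $A$ depends only on $d,\kappa,D$.
\item[$\circ$] Every sequence in $\mathcal A(d,\kappa,D,v)$ has a subsequence that converges, in the sense of Gromov and Hausdorff, to a compact Alexandrov space of dimension $d$.
\end{itemize}

Call a continuous function $f$ \emph{strongly convex} if there is a $\lambda>0$ such that $f(\gamma(t))-\lambda t^2$ is convex for every unit speed shortest path $\gamma$ in its domain. Straight segments in the interior of a facet are locally shortest, and every straight segment in a face is a limit of these. So a strongly convex function on an open subset of $|C|$ is strictly convex on every straight segment in its domain.

We state the next result with the sign opposite to the usual one.

\begin{theorem}[Perelman \cite{Pe}, Kapovitch \cite{Ka}; cf.\ {\cite[Sec.\ 7]{Pt}}]\label{thm:per}
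Let $X_k\to X$ be a convergent sequence of compact Alexandrov spaces of curvature at least $\kappa$, where $X$ and all $X_k$ have dimension $d$. Let $p_k\to p$. Then there are an $r>0$, a continuous function $f$ on $B(p,r)$ that has $p$ as its unique minimum, and, for large $k$, strongly convex functions $f_k$ on $B(p_k,r)$ that converge uniformly to $f$.
\end{theorem}

\begin{lemma}\label{lem:cover}
There are constants $R$ and $\varepsilon>0$ such that every space in $\mathcal A(d,\kappa,D,v)$, $d\ge2$, is covered by at most $R$ sets of the form $W=\{y\in W^+:f(y)<a\}$. Here $W^+$ is open, $f$ is strongly convex on $W^+$, and $W^+$ contains all points within distance $\varepsilon+\diam W$ of $W$.
\end{lemma}

\begin{proof}
Otherwise, choose spaces $X_k$ in the class that have no such cover with $R=k$ and $\varepsilon=1/k$. We may assume $X_k\to X$. For $p\in X$, take $r$, $f$ and $f_k$ from Theorem~\ref{thm:per}, normalized by $f(p)=0$. Choose $a>0$ such that $f>2a$ at all points whose distance from $p$ lies in $[r/10,r/2]$. Finitely many of the open sets $B(p,r/10)\cap\{f<a/2\}$ cover $X$.

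For each of these, put $W^+=B(p_k,r/2)$ and $W=W^+\cap\{f_k<a\}$. For large $k$, the sets $W$ cover $X_k$, and $W\subset B(p_k,r/9)$. Since $r/9+2r/9+r/10<r/2$, they satisfy the last requirement with $\varepsilon=\min r/10$. Neither this $\varepsilon$ nor the number of sets depends on $k$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Main Theorem~\ref{m:alex}}]
We use induction on $d$. For $d=1$ the complexes are cycles, so let $d\ge2$. The vertex links lie in $\mathcal A(d-1,1,\pi,v/A)$. Iterating this and using the induction hypothesis, we see that the stars of all nonempty faces lie in one exponential class.

Let $C\in\mathcal A(d,\kappa,D,v)$ have $N$ facets, and take the cover of Lemma~\ref{lem:cover}. The closure of each $W$ is a compact subset of $W^+$, so $f:W\to(-\infty,a)$ is a sweep.

\smallskip
\noindent\emph{The defect.} Two points close to $p$ with values less than $f(p)$ are joined by a shortest path close to $p$. By convexity, $f<f(p)$ along this path. Hence $\delta(p)\le1$ for all $p\in W$. Similarly, every shortest path between two points of $W$ stays in $W^+$, and therefore in $W$. So the intersection of any two sets of the cover is connected or empty. The defect is at most $R^2$.

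\smallskip
\noindent\emph{The weight.} Suppose two distinct pits have the same carrier $\tau$, and are at distance less than $\varepsilon$ in the simplex $\tau$. The straight segment between them lies in $W^+$. On it, $f$ is strictly convex and has local minima at both ends, which is impossible. Since $\tau$ is a simplex of curvature $\kappa$ and diameter at most $D$, it is the carrier of at most $L$ pits of $f$, where $L$ depends only on $d,\kappa,D,\varepsilon$. The sweeps are therefore tame, and their total weight is at most $2^{d+1}LRN$.

\smallskip
Theorem~\ref{thm:fold} now gives an exponential bound.
\end{proof}

\begin{rem}
The volume bound is used both in Theorem~\ref{thm:per} and in the induction on links. We do not know whether it can be removed.
\end{rem}

\end{document}
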